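\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\loss}{\mathsf{loss}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\bar\beta}

\title{Tight Analyses of Local Search Algorithms\\ for $\ell_p$-Norm Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the problem of choosing $k$ facilities in a metric space to minimize the $\ell_p$-norm of the clients' connection distances. Gupta and Tangwongsan showed that the locality gap of swap-based local search is $\Theta(p)$, with a lower bound of $2p$ and an upper bound of $5p$ for single swaps. We determine this gap exactly, for every real $p\ge1$ and every swap size $t\ge1$. For $p\ge5/2$ it does not depend on $t$: it is the root $\alpha_p\approx 2p/\ln 2$ of $(x+2)^p+1=2x^p$.

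\medskip\noindent We then allow the search to be guided by a potential function. A potential that uses each client's two closest facilities lowers the leading constant from $2/\ln2$ to $2/\ln3+\eps$, and $2/\ln 3$ is optimal among such potentials. For any fixed swap size, no monotone homogeneous potential of the connection distances has gap $o(p)$.
\end{abstract}

\section{Introduction}

In the \emph{$\ell_p$-norm $k$-facility location problem} we are given a finite metric space $(V,d)$, and we seek a set $F\subseteq V$ of $k$ facilities that minimizes
\[ \Phi_p(F)=\Big(\sum_{j\in V}d(j,F)^p\Big)^{1/p}. \]
The case $p=1$ is $k$-median, and $\Phi_2^2$ is the $k$-means objective. The natural local search repeatedly replaces up to $t$ open facilities by equally many closed ones, for as long as this lowers the objective. Its \emph{locality gap} is the supremum of $\Phi_p(F)/\Phi_p(F^*)$ over all instances and all local optima $F$, where $F^*$ is a global optimum.

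For $p=1$ the gap is $3+2/t$, as shown by Arya et al.~\cite{AGKMMP04}. Gupta and Tangwongsan~\cite{GT08} extended the analysis to all $p$. They proved upper bounds of $5p$ for single swaps and $(3+2/t)p$ for $t$-swaps, improved to $5+4/t$ when $p=2$, and a lower bound of $2p$. To our knowledge these are the best published upper bounds for general metrics, and the exact gap was not known for any $p>1$.

This paper has three results.
\begin{itemize}
\item \textbf{The exact gap} (Theorem~\ref{thm:main}). Let $\sigma(x)=(x+2)^p-2x^p+1$, and let $\alpha_p$ be its unique positive root. For all $p\ge1$ and $t\ge1$, the locality gap is $\Gamma(p,t)^{1/p}$, where
\begin{equation}\label{eq:Gamma}
\Gamma(p,t)=\max_{1\le x\le\alpha_p}\Big\{x^p+\Big(1+\frac1t\Big)\sigma(x)\Big\}.
\end{equation}
For $p\ge5/2$ the gap is $\alpha_p=2p/\ln2-1+O(1/p)$ for every $t$. In this range, single swaps already have the best guarantee of any fixed swap size. Here are some values.
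\begin{center}
\begin{tabular}{l|cccc}
 & $p=1$ & $p=2$ & $p=3$ & $p=10$\\\hline
upper bound of \cite{GT08}, $t=1$ & $5$ & $9$ & $15$ & $50$\\
exact gap, $t=1$ & $5$ & $\sqrt{26}$ & $7.70\ldots$ & $27.86\ldots$\\\hline
upper bound of \cite{GT08}, $t=2$ & $4$ & $7$ & $12$ & $40$\\
exact gap, $t=2$ & $4$ & $5$ & $7.70\ldots$ & $27.86\ldots$
\end{tabular}
\end{center}

\item \textbf{A better local search} (Theorem~\ref{thm:pot-upper}). For every $\eps>0$, a local search with swaps of constant size, guided by the two closest facilities of each client, has gap at most $(2/\ln3+\eps)p$ for all large $p$. The slope drops from about $2.89$ to about $1.82$.

\item \textbf{Limits on all potentials} (Theorem~\ref{thm:pot-lower}). The constant $2/\ln3$ cannot be improved by any potential of the two closest distances, whatever the swap size. With single swaps it cannot be improved even by a potential of all $k$ distances. For any fixed swap size, every potential has gap at least $(1-o(1))\,p/(2\ln2)$.
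\end{itemize}
The last two results concern large $p$, and the potentials in question are monotone and homogeneous. We do not determine the best constant for general potentials with large swaps; it lies between $1/(2\ln2)$ and $2/\ln3$. Nor do we know whether single swaps can attain $2/\ln3$.

\paragraph{Technical Ideas.}
The analysis of~\cite{GT08} maps each optimal facility to its closest local facility. A local facility that receives too many optimal ones is never closed, and so other facilities must be closed more than once. This is the source of the terms $2/t$ and $4/t$ above.

We decide how often to close a popular facility by looking at the \emph{second}-closest local facility of the optimal facilities mapped to it. If that facility is nearly as close as the first, it is a good backup, and the popular facility can be closed. If it is much farther away, then some clients have an unusually cheap backup in the popular facility, and we can afford to open the optimal facility with smaller weight. Interpolating between these cases gives~\eqref{eq:Gamma}, and an instance with two kinds of components matches it.

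\subsection{A Note on Running Time}
Our theorems are about the quality of local optima. The test swaps in Section~\ref{sec:natural} have total weight at most $k$. So if the natural search stops once no move lowers $\Phi_p^p$ by an $\eps/k$ fraction, the bound $\Gamma(p,t)$ grows by a factor of only $1+O_{p,t}(\eps)$. As in~\cite{AGKMMP04}, this gives polynomial running time for fixed $p$ and $t$.

\subsection{Other Related Work}

\textbf{The natural local search.} Kanungo et al.~\cite{KMNPSW04} showed that the gap for the Euclidean $k$-means objective tends to $9$ as $t$ grows. In doubling and minor-free metrics, large swaps give approximation schemes~\cite{FRS16,CKM16}. The $O(p)$ analysis also underlies dynamic clustering algorithms~\cite{BCGLP24}.

\textbf{Potential functions.} Following work of Filmus and Ward on submodular maximization~\cite{FW14}, Cohen-Addad et al.~\cite{CGHOS22} gave a non-oblivious local search for $k$-median with gap $2.836+\eps$, using a constant number of extra facilities. They also proved lower bounds for their family of potentials. Our potential is a $p$-th power version of theirs. We also borrow their distinction between close and far clients, and their idea of choosing randomly between the two closest local facilities according to the ratio of the distances.

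\textbf{Other algorithms.} Methods based on linear programming have better ratios than the local searches studied here. For the objective $\Phi_p^p$, Byrka et al.~\cite{BGHLWW26} obtain $(3^p+1)/2+\eps$. Ratios of $4.9+\eps$ for $k$-means~\cite{ACCGGLSW26} and $1+2/e+\eps$ for $k$-median~\cite{OAI26} are also known. We do not improve on these.

\subsection{Organization of the Paper}
Section~\ref{sec:natural} analyzes the natural local search, first for single swaps and then for $t$-swaps, and gives the tight example. Section~\ref{sec:potential} treats potential functions. The upper bounds hold unchanged when clients have weights and facilities come from a given candidate set. The examples are unweighted, and every point in them is both a client and a candidate facility.

\section{The Locality Gap of the Natural Local Search}\label{sec:natural}

Write $\cost(F)=\Phi_p^p(F)$. Let $F$ be a local optimum and $F^*$ a global optimum, with $|F|=|F^*|=k\ge2$; the case $k=1$ is trivial. Let $\varphi(j)\in F$ and $\varphi^*(j)\in F^*$ be closest facilities to client $j$, at distances $A_j$ and $O_j$. We call $j$ a \emph{client of} $\varphi^*(j)$.

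For $o\in F^*$, let $\eta_1(o)$ and $\eta_2(o)$ be the closest and second-closest facilities of $F$, at distances $D_1(o)\le D_2(o)$, and put $\rho(o)=D_1(o)/D_2(o)$. We drop the arguments $j$ and $o$ when they are clear, and we write $x^+=\max\{x,0\}$.

A \emph{swap} $(R,T)$ closes $R\subseteq F$ and opens $T\subseteq F^*$, where $|R|=|T|\le t$. If $T$ meets $F\setminus R$, we keep enough of $R$ open to have $k$ facilities, which only helps the clients. No swap is improving.

\subsection{The Constants}

The function $\sigma(x)/x^p=(1+2/x)^p-2+x^{-p}$ is strictly decreasing, is positive at $1$, and tends to $-1$. So $\alpha_p>1$ is well defined. Let $H(x)=x^p+(1+1/t)\sigma(x)$ and $b_t=(t+2)/(t+1)$. Then
\begin{equation}\label{eq:Hprime}
H'(x)=(1+1/t)\,p\,x^{p-1}\big((1+2/x)^{p-1}-b_t\big).
\end{equation}
Let $a$ maximize $H$ on $[1,\alpha_p]$, and set
\[ \beta=\frac a{a+2},\qquad b=\beta^{1-p},\qquad c=2^p(1-\beta)^{1-p},\qquad B=\max\{b,b_t\}. \]
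By convexity, for $0<w<1$ and $x,x'\ge0$,
\begin{equation}\label{eq:jensen}
(x+2x')^p\le w^{1-p}x^p+2^p(1-w)^{1-p}x'^p .
\end{equation}
Taking $w=\beta$ gives
\begin{equation}\label{eq:tangent}
(x+2x')^p\le bx^p+cx'^p,
\end{equation}
with equality at $(x,x')=(a,1)$.

\begin{fact}\label{fact:const}
We have $B<2$ and $\Gamma(p,t)=(1+b+c-B)/(2-B)$. If $p>2$, then also $b=B$, $\beta\ge2/3$ and $b\ge\frac{31}{16}\beta$.
\end{fact}
\begin{proof}
Note that $\sigma(a)=(b-2)a^p+c+1$ and $1+1/t=1/(2-b_t)$. By~\eqref{eq:Hprime} there are three cases.
\begin{itemize}
\item If $b=b_t$, then $H(a)=(c+1)/(2-b)$.
\item If $b>b_t$, then $a=\alpha_p$. Thus $(2-b)a^p=c+1$, so $b<2$ and $H(a)=a^p=(c+1)/(2-b)$.
\item If $b<b_t$, then $a=1$ and $H(a)=1+(b+c-1)/(2-b_t)$.
\end{itemize}
This proves the first statement.

The function $(7/5)^p+5^{-p}-2$ is convex in $p$ and vanishes at $0$ and $2$. Hence $\alpha_p\ge5$ for $p\ge2$. For $p>2$, \eqref{eq:Hprime} is positive on $[1,4]$, so $a\ge4$ and $b\ge b_t$. Finally, $\sigma(a)\ge0$ gives $b/\beta=(1+2/a)^p\ge2-a^{-p}\ge31/16$.
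\end{proof}

\subsection{Weighted Test Swaps}

We will give nonnegative weights to a set of test swaps. For a client $j$, let $\loss(j)$ be the weighted sum of the changes in its cost over the test swaps that do \emph{not} open $\varphi^*(j)$. Only swaps that close $\varphi(j)$ can contribute positively.

\begin{lemma}\label{lem:sum}
Suppose that every $o\in F^*$ has numbers $\eps(o)$ and $m(o)$ such that
\begin{enumerate}
\item[(i)] $\eps(o)\ge B-b$ and $\eps(o)+m(o)\le B-1$;
\item[(ii)] the test swaps that open $o$ have total weight exactly $1-\eps(o)$;
\item[(iii)] every client $j$ of $o$ has $\loss(j)\le m(o)A_j^p+cO_j^p$.
\end{enumerate}
Then $\cost(F)\le\Gamma(p,t)\,\cost(F^*)$.
\end{lemma}
\begin{proof}
The weighted change in the cost of a client of $o$ is at most
\[ (1-\eps)(O^p-A^p)+mA^p+cO^p\le(1+b+c-B)\,O^p-(2-B)A^p. \]
By local optimality, these changes have a nonnegative sum over the clients. Now apply Fact~\ref{fact:const}.
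\end{proof}

A facility $h\in F$ with $\eta_1^{-1}(h)\neq\emptyset$ is a \emph{hub}. It forms a \emph{star} whose \emph{leaves} are the members of $\eta_1^{-1}(h)$. The other facilities of $F$ are \emph{free}. Since $|F|=|F^*|$, we can distribute the free facilities so that a star with $s$ leaves receives exactly $s-1$ of them. Each test swap will use the facilities of a single star, and each facility will be closed with total weight at most $1$.

We will often \emph{complete a star by single swaps}. Suppose that its leaves still need some opening weight, and its facilities have some unused closing weight. Any facility can be swapped with any leaf, so all the needs can be met as long as their sum is at most the total unused weight.

\subsection{Bounding the Cost of a Reassignment}

Define $y(o)=b\rho(o)^p\in[0,b]$. Call a client $j$ of $o$ \emph{captured} if $\varphi(j)=\eta_1(o)$. The next lemma refines the projection lemma of~\cite{GT08}.

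\begin{lemma}\label{lem:backup}
Let $j$ be a client of $o$. If $j$ is not captured, then
\[ d(j,\eta_1)^p\le y(o)A^p+cO^p\qquad\text{and}\qquad d(j,\eta_2)^p\le bA^p+cO^p. \]
If $j$ is captured and $y(o)>0$, then $d(j,\eta_2)^p\le\frac b{y(o)}(A+2O)^p$.
\end{lemma}
\begin{proof}
If $j$ is not captured, then $D_2\le d(o,\varphi(j))\le A+O$. So $d(j,\eta_2)\le A+2O$ and $d(j,\eta_1)\le O+\rho D_2\le\rho A+2O$, and we apply~\eqref{eq:tangent}. If $j$ is captured, then $D_1\le A+O$, and $d(j,\eta_2)\le O+D_1/\rho\le(A+2O)/\rho$.
\end{proof}

Say that $o$ is \emph{protected} if every test swap that closes $\eta_1(o)$ opens $o$. By the lemma, all clients of a protected $o$ satisfy
\begin{equation}\label{eq:protected}
\loss(j)\le(y(o)-1)^+A_j^p+cO_j^p .
\end{equation}
For the captured clients of an unprotected facility, we use~\eqref{eq:jensen} with a different $w$. Let $\bb=\beta$ if $p>2$, and $\bb=1/b$ if $p\le2$.

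\begin{lemma}\label{lem:shift}
Let $p>1$, $\theta>0$, $m\ge0$, $y>0$ and $\theta+m\le b$. If
\begin{equation}\label{eq:cond}
\theta b\Big(1-\bb+\frac{\bb\, b}{\theta+m}\Big)\le y,
\end{equation}
then $\theta\big(\frac by(A+2O)^p-A^p\big)\le mA^p+cO^p$ for all $A,O\ge0$.
\end{lemma}
\begin{proof}
Put $q=1/(p-1)$, $Q=\theta b/y$ and $U=bQ/(\theta+m)\ge Q$. The hypothesis says that $\bb U+(1-\bb)Q\le1$. We claim that
\begin{equation}\label{eq:claim}
\beta U^q+(1-\beta)Q^q\le1 .
\end{equation}
For $p>2$ this follows from the concavity of $x^q$. For $p\le2$, let $\Delta=(U-Q)/b\ge0$, so that the hypothesis reads $Q+\Delta\le1$. Since $\beta=b^{-q}$ and $x^q$ is convex,
\[ \beta U^q-\beta Q^q=(Q/b+\Delta)^q-(Q/b)^q\le(Q+\Delta)^q-Q^q\le1-Q^q, \]
which is~\eqref{eq:claim}.

Now apply~\eqref{eq:jensen} with $w=\beta U^q$. We have $w^{1-p}=b/U$, and~\eqref{eq:claim} gives $2^p(1-w)^{1-p}\le c/Q$. Multiplying by $Q$ yields $Q(A+2O)^p\le(\theta+m)A^p+cO^p$.
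\end{proof}

We will use this lemma only when $1<y\le b$, which forces $p>1$.

\subsection{Analyzing the Single-swap Case}

Let $t=1$, so that $B\ge3/2$. For each $o\in F^*$ define
\[ \eps(o)=\min\{B-y(o),\tfrac12\},\qquad m(o)=(y(o)-1)^+,\qquad \tau(o)=\max\{1-3\eps(o),\tfrac12-\eps(o)\}. \]
Condition (i) of Lemma~\ref{lem:sum} holds, because $y(o)\le b$ and $B-b\le\frac12\le B-1$. The number $\tau(o)$ is the weight with which we may close $\eta_1(o)$ without opening $o$.

\begin{lemma}\label{lem:single-swaps}
There are weighted single swaps that close each facility with weight at most $1$, open each $o$ with weight $1-\eps(o)$, and close $\eta_1(o)$ without opening $o$ with weight at most $\tau(o)$.
\end{lemma}
\begin{proof}
Consider a star with leaves $o_1,\dots,o_s$, and write $\eps_i$ and $\tau_i$ for their parameters. Let $E=\sum_i\eps_i$. We allow the hub a closing weight of $\theta=(1-E)^+$. First swap the hub with each $o_i$, with weight $x_i=(\theta-\tau_i)^+\le1-\eps_i$.

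We check that $\sum_ix_i\le\theta$. This is clear if at most one $x_i$ is positive. Otherwise $\theta=1-E$, and each positive $x_i$ is at most $3\eps_i-E$. Three positive terms would then have a nonpositive sum, so there are exactly two, say $x_1$ and $x_2$. Using $\tau_i\ge\frac12-\eps_i$, we get $x_1+x_2\le2\theta-(1-\eps_1-\eps_2)\le\theta$.

The leaves need weight $s-E\le(s-1)+\theta$ in all, so we can complete the star by single swaps. The hub is closed without opening $o_i$ with weight at most $\theta-x_i\le\tau_i$.
\end{proof}

\begin{lemma}\label{lem:single}
For $t=1$ we have $\cost(F)\le\Gamma(p,1)\,\cost(F^*)$.
\end{lemma}
\begin{proof}
It remains to check condition (iii) for a client $j$ of $o$. If $j$ is not captured, a single swap that closes $\varphi(j)$ leaves $\eta_1(o)$ open, and Lemma~\ref{lem:backup} gives (iii). If $j$ is captured and $\eps=\frac12$, then $\tau=0$ and $\loss(j)\le0$.

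Otherwise $j$ is captured, $y=y(o)=B-\eps>1$ and $m=y-1$. A single swap that closes $\eta_1(o)$ leaves $\eta_2(o)$ open. By Lemmas~\ref{lem:backup} and~\ref{lem:shift}, it suffices to verify~\eqref{eq:cond} with $\theta=\tau$. (Note that $\tau+m\le y\le b$.)

If $p\le2$, the left side of~\eqref{eq:cond} is $\tau(b-1+b/(\tau+m))$, which increases with $b$. So we may replace $(b,\bb)$ by $(B,1/B)$, and $1/B\le\frac49B$. If $p>2$, then $b=B$ and $\bb\le\frac{16}{31}B$. In both cases the coefficient is at most $\frac7{12}B$. After dividing by $B$ and using $y/B\ge1-\frac23\eps$, it is enough to show that
\begin{equation}\label{eq:single}
\tau+\frac7{12}\,(1-\tau+\eps)\cdot\frac{B\tau}{B-(1-\tau+\eps)}\le1-\frac23\eps .
\end{equation}
If $\tau=1-3\eps$, then $1-\tau+\eps=4\eps$. The last fraction on the left is at most $1$, because $3B\ge4$. So the left side is at most $1-3\eps+\frac73\eps=1-\frac23\eps$.

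If $\tau=\frac12-\eps$, then $1-\tau+\eps=\frac32-2\tau$. The fraction is at most $\frac34$, because $\tau(B-\frac32)\le\frac34(B-\frac32)$. So the left side is at most $\frac{21}{32}+\frac\tau8\le\frac23+\frac23\tau=1-\frac23\eps$.
\end{proof}

\subsection{Analyzing the $t$-Swap Case}

A larger swap may close $\varphi(j)$ and $\eta_1(o)$ together. We therefore take $\eps(o)>B-b$ only for protected facilities.

\begin{lemma}\label{lem:multi}
For $t\ge2$ we have $\cost(F)\le\Gamma(p,t)\,\cost(F^*)$.
\end{lemma}
\begin{proof}
Unless stated otherwise, a leaf has $\eps=B-b$ and $m=b-1$. Consider a star with leaves $o_1,\dots,o_s$, ordered so that $y(o_1)\le\dots\le y(o_s)$. When $s>t$, let $y=y(o_{t+1})$.

\medskip\noindent\textbf{Case 1: $s\le t$.} Swap the hub and the $s-1$ free facilities for all the leaves, with weight $1-(B-b)$. Every leaf is protected, so (iii) follows from~\eqref{eq:protected}.

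\medskip\noindent\textbf{Case 2: $s>t$ and $y\le1$.} Give $o_1,\dots,o_{t+1}$ the values $\eps=1/(t+1)=b_t-1$ and $m=0$, which satisfy (i). The leaves need total weight at most $s-1$, so we complete the star by single swaps of its free facilities. The hub is never closed, and (iii) again follows from~\eqref{eq:protected}.

\medskip\noindent\textbf{Case 3: $s>t$ and $y>1$.} Give $o_1,\dots,o_t$ the values $\eps=B-y$ and $m=y-1$, which satisfy (i). Let $x=t(B-y)$ and $\theta=(1-x)^+$. Among the $s-1$ free facilities of the star, choose $t-1$ that differ from $\eta_2(o_{t+1}),\dots,\eta_2(o_s)$. Swap these and the hub for $o_1,\dots,o_t$, with weight $\theta\le1-(B-y)$.

The leaves now need total weight at most $s-x-t\theta$. The free facilities have unused weight $s-1-(t-1)\theta$, which is enough because $\theta\ge1-x$. Complete the star by single swaps of its free facilities.

The leaves $o_1,\dots,o_t$ are protected, so~\eqref{eq:protected} gives (iii) for them. For $i>t$, every test swap leaves $\eta_1(o_i)$ or $\eta_2(o_i)$ open. Lemma~\ref{lem:backup} thus gives (iii) for the clients of $o_i$ that are not captured. Since $y(o_i)\ge y$, a captured client has
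\[ \loss(j)\le\theta\Big(\frac by(A+2O)^p-A^p\Big). \]
We may assume that $x<1$. By Lemma~\ref{lem:shift} with $m=b-1$, it suffices to verify~\eqref{eq:cond}, which now reads
\begin{equation}\label{eq:multi}
(1-x)\,b\,\Big(1+\frac{\bb x}{b-x}\Big)\le B-\frac xt .
\end{equation}
If $p>2$, then $b=B$, and the left side is at most $(1-x)b+\beta x$. This is enough, since Fact~\ref{fact:const} gives $b-\beta\ge\frac{15}{16}\cdot\frac23>\frac1t$.

If $p\le2$, the left side is $g(b)=(1-x)\big(b+\frac x{b-x}\big)$. This function is convex on $[1,B]$, so we check the endpoints. First, $g(1)=1<y=B-x/t$. Second, $g(B)\le(1-x)B+x/B\le B-x/t$, because for $t\ge2$,
\[ B-\frac1B\ge b_t-\frac1{b_t}=\frac{2t+3}{(t+1)(t+2)}\ge\frac1t . \]
Lemma~\ref{lem:sum} completes the proof.
\end{proof}

\subsection{A Tight Example}

The example has a bipartite \emph{core}, of a kind familiar from $k$-median (see~\cite{CS17,CGHOS22}), in which the local optimum wastes facilities. The global optimum spends these facilities on stars with $t+1$ leaves, in the spirit of the tight example of~\cite{AGKMMP04}.

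\begin{lemma}\label{lem:example}
For every $x\in(1,\alpha_p)$ there are instances with $t$-swap local optima $F$ for which $\cost(F)/\cost(F^*)\ge H(x)-o(1)$.
\end{lemma}
\begin{proof}
Let $G=x^p-1$ and $L=(x+2)^p-x^p$, so that $L-G=\sigma(x)>0$. Let $C=(2t+2)(2x+2)^p$. For large $N$, choose an integer $M=NG/L+O(1)$ such that $ML\ge NG+C+1$ and $t$ divides $N-M$. Put $w=\lfloor ML\rfloor$.

The core has points $f_1,\dots,f_N$, points $o_1,\dots,o_M$, and a point $j_{il}$ for every pair $(i,l)$. Join $j_{il}$ to $f_i$ by an edge of length $x$ and to $o_l$ by an edge of length $1$, and take shortest-path distances. For $i'\ne i$ and $l'\ne l$, the distances from $j_{il}$ are as follows.
\begin{center}
\begin{tabular}{ccccccc}
$f_i$ & $f_{i'}$ & $o_l$ & $o_{l'}$ & $j_{i'l}$ & $j_{il'}$ & $j_{i'l'}$\\\hline
$x$ & $x+2$ & $1$ & $2x+1$ & $2$ & $2x$ & $2x+2$
\end{tabular}
\end{center}
Add $(N-M)/t$ stars, each with a center and $t+1$ groups of $w$ points. These points are at distance $1$ from their center, $1/N$ from the rest of their group, and $2$ from the other groups. Distinct components are at distance $2x+3$. Let $F$ consist of the $f_i$ and the centers, and let $k=|F|$.

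We claim that if a move closes $r$ facilities and opens $r'$ points in a component, then the cost of that component grows by at least $w(r-r')$. Summing over the components then shows that $F$ is a local optimum.

In a star, each opened point saves at most $w$. If the center is closed, then some group contains no opened point, since $r'\le t$. The cost of that group grows by at least $(2^p-1)w\ge w$. This proves the claim for stars.

In the core, first close the $r$ facilities, which costs at least $rML\ge rw$. The saving from then opening $r'$ points is at most the sum of their individual savings. Opening $o_l$ saves at most $NG+C$. Opening $j_{il}$ saves at most
\[ N(x^p-2^p)^+ + M\big((x+2)^p-(2x)^p\big)^+ + C . \]
Here $C$ accounts for the opened point, the point $o_l$, the closed facilities $f_{i'}$, and their points $j_{i'l}$. At most one of the first two terms is nonzero, so this saving is at most $\max\{NG,M(L-1)\}+C$. For large $N$ this is at most $w$, which proves the claim.

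Opening the $o_l$ and one point of each group uses $M+(1+1/t)(N-M)=k$ facilities and costs $NM+O(N)$. On the other hand,
\[ \cost(F)\ge NMx^p+(1+1/t)(N-M)w=NM\big(x^p+(1+1/t)(L-G)-o(1)\big). \qedhere \]
\end{proof}

Since $H$ is continuous, Lemmas~\ref{lem:single}, \ref{lem:multi} and~\ref{lem:example} determine the gap.

\begin{theorem}\label{thm:main}
For every real $p\ge1$ and integer $t\ge1$, the locality gap of the natural $t$-swap local search is exactly $\Gamma(p,t)^{1/p}$. Explicitly,
\[
\Gamma(p,t)=\begin{cases}
1+(1+\frac1t)(3^p-1) & \text{if } 3^{p-1}\le b_t,\\[2pt]
\alpha_p^{\,p} & \text{if } (1+2/\alpha_p)^{p-1}\ge b_t,\\[2pt]
(1+\frac1t)\Big(1+2^p\big(1-b_t^{-1/(p-1)}\big)^{1-p}\Big) & \text{otherwise.}
\end{cases}
\]
The gap equals $\alpha_p$ whenever $p\ge5/2$, and also whenever $p\ge2$ and $t\ge2$.
\end{theorem}
\begin{proof}
The three expressions are the three cases in the proof of Fact~\ref{fact:const}. For the last statement, $\sigma(\alpha_p)=0$ gives
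\[ (1+2/\alpha_p)^{p-1}=\frac{2\alpha_p-\alpha_p^{1-p}}{\alpha_p+2}. \]
For $p\ge2$ we have $\alpha_p\ge5$, so this is at least $7/5>b_2$. For $p\ge5/2$ we have $(41/31)^p>2$, so $\alpha_p\ge6.2$ and $\alpha_p^{1-p}\le0.1$. The expression is then at least $3/2=b_1$.
\end{proof}

The equation $(1+2/\alpha_p)^p=2-\alpha_p^{-p}$ also gives the expansion $\alpha_p=2p/\ln2-1+O(1/p)$.

\section{Local Search with a Potential Function}\label{sec:potential}

Let $d_1(j)\le\dots\le d_k(j)$ be the distances from $j$ to the open facilities. A \emph{potential} is a function $\psi\ge0$ of this sorted vector with three properties: it is nondecreasing in each coordinate, it is positive on positive vectors, and $\psi(sd)=s^p\psi(d)$ for $s>0$. The associated local search accepts a $t$-swap when it lowers $\sum_j\psi(d_1(j),\dots,d_k(j))$. We still measure the locality gap by $\Phi_p$. The natural search is the case $\psi=d_1^p$.

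\subsection{Bad Examples for Every Potential}

Our examples share one template, with a parameter $x>0$. There are sets $F$ and $F^*$ of $k$ points each. Every $o\in F^*$ has some \emph{types} of clients, and a type assigns a length in $[x,2x]$ to each $f\in F$. Two types of the same $o$ must differ by at most $2$ on every $f$.

Create $n$ clients of each type. Join each client to its $o$ by an edge of length $1$ and to each $f$ by an edge of the assigned length, and take shortest-path distances. The point $o$ and its clients form a \emph{cluster}.

The assigned lengths are the true distances. Indeed, a detour through $o$ does not help, and a detour through another facility has length at least $3x$. Also, each client is at distance at least $2x$ from all other clusters. As $n\to\infty$, the ratio $\Phi_p(F)/\Phi_p(F^*)$ is at least $x-o(1)$.

A move that exchanges $r$ facilities \emph{hits} the at most $r$ clusters in which it opens a point. Clients in these clusters keep a nonnegative potential, and the potential of the other clients does not decrease. The $2k$ points of $F\cup F^*$ have bounded potential. So $F$ is a local optimum for large $n$, provided that these estimates show a strict increase, summed over the types, for every move.

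\begin{theorem}\label{thm:pot-lower}
The locality gap of local search with a potential $\psi$ is at least
\begin{enumerate}
\item[(a)] $2/(3^{1/p}-1)$, if $t=1$ and $p\ge4$;
\item[(b)] $2/(16^{1/p}-1)$, for every $t$ and all $p\ge p_0(t)$;
\item[(c)] $2/(3^{1/p}-1)$, for every $t$ and all $p\ge2$, if $\psi$ is a fixed function of $d_1$ and $d_2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $3<\mu\le4$ and $\lambda=\mu^{1/p}$. In each construction, all types will have the same potential $\psi_0>0$ under $F$.

For (a) and (b), take a $D$-regular bipartite graph between $F$ and $F^*$. Assume that $p\ge2k$, so that $\lambda^k\le2$, and put $x=2/(\lambda^{D-1}-1)$. Create one type for each edge $(o,f)$. It assigns the lengths $x,x\lambda,\dots,x\lambda^{D-1}$ to the neighbors of $o$, starting with $f$. It assigns $x\lambda^D,\dots,x\lambda^{k-1}$ to the other facilities, in an order that depends only on $o$.

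If a move closes $f$ and does not hit $o$, then the sorted vector of this type becomes at least $(x\lambda,\dots,x\lambda^k)$. Its potential is then at least $\mu\psi_0$. Let $e$ be the number of edges between the $r$ closed facilities and the hit clusters. The total change is at least
\[ \big((\mu-1)(Dr-e)-Dr\big)\psi_0 . \]
For (a), use $K_{2,2}$. Here $D=2$, $r=1$ and $e\le1$, so the change is positive. Now let $\mu\downarrow3$. For (b), take $\mu=4$ and a cubic bipartite graph of girth greater than $2t$, such as the bipartite double cover of a cubic graph of large girth~\cite{ES63}. The $e$ edges form a forest, so $e\le2r-1$, and the change is again positive.

For (c), let $x=2/(\lambda-1)$ and $\xi=\psi(1,\lambda)/\psi(1,1)$, and take $k$ large. Suppose first that $\xi\le3/2$. For each $o$ and $f$, create a type with length $x$ to $f$ and $x\lambda$ to all other facilities. Closing $f$ without hitting $o$ multiplies its potential by at least $\mu/\xi>2$. The total change is at least
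\[ \big((\mu/\xi-1)\,r(k-r)-rk\big)\psi_0>0 . \]
Suppose instead that $\xi>3/2$. For each $o$ and each pair of facilities, create a type with length $x$ to the pair and $x\lambda$ to all others. Closing exactly one member of the pair without hitting $o$ multiplies its potential by at least $\xi$. The total change is at least
\[ \Big((\xi-1)\,r(k-r)^2-r\tbinom k2\Big)\psi_0>0 . \]
Again let $\mu\downarrow3$.
\end{proof}

\subsection{A Potential That Matches the Bound}

Fix constants $5/2<Y<K<3$, and let
\[ \psi=d_1^p+\min\{d_2^p,\,(K-1)d_1^p\}. \]
Let $F$ be a local optimum for $\psi$, and let $\psi_j$ be the potential of $j$ under $F$. Then $2A_j^p\le\psi_j\le KA_j^p$. We keep the notation $\eta_1,\eta_2,D_1,D_2,\rho$ from Section~\ref{sec:natural}. Throughout, $p$ is large in terms of $Y$ and $K$, and the constants hidden in $O(\cdot)$ are absolute.

Put $x=2/(Y^{1/p}-1)$, $W_j=\max\{A_j,xO_j\}^p$ and $W=\sum_jW_j$. Then $(A_j+2O_j)^p\le YW_j$. Call $j$ \emph{cheap} if $A_j\le xO_j$, and \emph{costly} otherwise. We will derive a contradiction from the assumption
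\begin{equation}\label{eq:assume}
x^p\,\cost(F^*)\le\theta W
\end{equation}
for a small constant $\theta>0$. Under this assumption, both $\sum_jO_j^p$ and $\sum_{j\text{ cheap}}W_j$ are at most $\theta W$. Every costly client has $\psi_j\ge2W_j$.

Let $f_1=\varphi(j)$ and $f_2$ be the two closest facilities to $j$. Its potential can increase only in a swap that closes one of them. Call $j$ \emph{far} if $d(j,f_2)^p\ge(K-1)A_j^p$, and \emph{close} otherwise. A far client has $\psi_j=KA_j^p$, and only closing $f_1$ can increase this.

Call $o\in F^*$ \emph{isolated} if $\rho(o)^p<1/6$. A swap is \emph{safe} if, for every $o$, it opens $o$, or leaves $\eta_1(o)$ open, or leaves $\eta_2(o)$ open with $o$ not isolated. After a safe swap, each client $j$ is within distance $6^{1/p}(A_j+2O_j)$ of an open facility. Its potential is therefore at most $54W_j$.

\begin{fact}\label{fact:isolated}
Every costly client $j$ of an isolated $o$ is far and has $f_1=\eta_1(o)$.
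\end{fact}
\begin{proof}
Otherwise a facility other than $\eta_1(o)$ is within distance $2^{1/p}A$ of $j$. Then $D_2\le O+2^{1/p}A$, and so $A\le O+D_1\le2O+3^{-1/p}A$. Since $j$ is costly, this gives $1-3^{-1/p}\le2/x=Y^{1/p}-1$. That is false for large $p$, because $Y<3$.
\end{proof}

Let $W(o)$ be the sum of $W_j$ over the clients of $o$. We distinguish two cases, according to whether the weight is spread over many optimal facilities.

\begin{lemma}\label{lem:light}
There are $q\in\mathbb N$ and $\delta,\theta_0>0$, depending only on $Y$ and $K$, with the following property. If $t\ge q$ and~\eqref{eq:assume} holds with $\theta\le\theta_0$, then $W(o)>\delta W$ for some $o$.
\end{lemma}
\begin{proof}
Suppose that $W(o)\le\delta W$ for all $o$. For each $o$, let
\[ Z=\max\{\rho(o)^p,2/3\}\qquad\text{and}\qquad z=\frac{3Z-2}{3Z-1}. \]
Let the \emph{parent} of $o$ be $\eta_2(o)$ with probability $z$, and $\eta_1(o)$ otherwise. Form stars as before, with the parents as hubs, and let $n_0$ be the number of free facilities. The test swaps all have weight $1$, and are as follows.
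\begin{itemize}
\item In a star with one leaf, swap the hub for the leaf.
\item If $n_0<q^2$, skip all other stars. They have at most $2q^2$ leaves in total.
\item If $n_0\ge q^2$ and a star has $2\le s\le q$ leaves, swap its hub and $s-1$ uniformly random free facilities for all its leaves.
\item If $n_0\ge q^2$ and a star has $s>q$ leaves, swap a uniformly random free facility for each leaf separately.
\end{itemize}
The parent of $o$ is closed only in the swap that opens $o$. An isolated $o$ has $z=0$, so all these swaps are safe. Recall that $n_0$ is the sum of $s-1$ over the stars. Hence, conditioned on the parents, each facility is closed at most $1+1/q$ times in expectation. Also, any two facilities are closed together at most $1/q$ times in expectation.

A cheap client contributes $O(W_j)$ to the expected total change. Now let $j$ be a costly client of $o$. The swap that opens $o$, if there is one, changes its potential by at most $KO_j^p-\psi_j$. Swaps that close two or more facilities of $\{f_1,f_2,\eta_1,\eta_2\}$ contribute $O(W_j/q)$.

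For $f\in\{f_1,f_2\}$, let $\ell(f)\ge0$ be the largest increase in the potential of $j$ over swaps that close $f$ and no other facility of this set. Define $\gamma>0$ by $1-\gamma=\max\{K-2,\ 2Y/K-1,\ K/3\}$. We claim that
\begin{equation}\label{eq:key}
\sum_{f\in\{f_1,f_2\}}\Pr[f\text{ is not the parent of }o]\cdot\ell(f)\le(1-\gamma)\psi_j .
\end{equation}
There are four cases. In the last three, $\ell(f_2)=0$.
\begin{itemize}
\item \emph{$j$ is close.} Then $\psi_j=A^p+d(j,f_2)^p$. Closing $f_1$ or $f_2$ gives a potential of at most $Kd(j,f_2)^p$ or $KA^p$, respectively. So $\ell(f_1)+\ell(f_2)\le(K-2)\psi_j$.

\item \emph{$j$ is far and $f_1\notin\{\eta_1,\eta_2\}$.} Both $\eta_1$ and $\eta_2$ are within distance $A+2O$ of $j$. The new potential is at most $2YA^p$, so $\ell(f_1)\le(2Y/K-1)\psi_j$.

\item \emph{$j$ is far and $f_1=\eta_1$.} The probability in~\eqref{eq:key} is $z$, so we may assume that $Z=\rho^p$. Since $d(j,\eta_2)\le(A+2O)/\rho$, we have $\ell(f_1)\le(Y/Z-1)\psi_j\le\frac K3(3/Z-1)\psi_j$. Finally, the inequality $z(3/Z-1)\le1$ rearranges to $6(Z-1)^2\ge0$.

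\item \emph{$j$ is far and $f_1=\eta_2$.} Here
\[ d(j,\eta_1)\le O+Z^{1/p}(A+O)\le(ZY)^{1/p}A\Big(1+\frac{Z^{-1/p}-1}{x+2}\Big). \]
As $Z^{-1/p}-1\le1/p$, the $p$-th power of this is at most $ZYe^{1/(x+2)}A^p\le KZA^p$ for large $p$. Thus $\ell(f_1)\le(KZ-1)\psi_j\le\frac K3(3Z-1)\psi_j$. The probability in~\eqref{eq:key} is $1-z=1/(3Z-1)$.
\end{itemize}
This proves~\eqref{eq:key}. The skipped leaves forgo a gain of at most $6q^2\delta W$. Summing over all clients, the expected total change is at most
\[ -\gamma\sum_{j\text{ costly}}\psi_j+O(1/q+q^2\delta+\theta)\,W . \]
For $\theta\le1/2$ the sum is at least $W$. Choosing first $q$ large, and then $\delta$ and $\theta_0$ small, makes the whole expression negative. This contradicts local optimality.
\end{proof}

\begin{lemma}\label{lem:heavy}
Suppose that $W(o^*)>\delta W$ for some $o^*\in F^*$, and that $t\ge216/\delta$. Then~\eqref{eq:assume} fails for all $\theta$ that are small enough in terms of $\delta$.
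\end{lemma}
\begin{proof}
Assume~\eqref{eq:assume} with $\theta\le\delta/5$. Any swap that opens $o^*$ lowers the total potential of its clients by at least $2(\delta-\theta)W-3\theta W\ge\delta W$.

Let $R_0$ be the set of facilities of $F$ that are not $\eta_1(o)$ for any isolated $o$. For $f\in R_0$, swapping $f$ for $o^*$ is safe and not improving. So the clients that have $f$ among their two closest facilities satisfy $54\sum W_j\ge\delta W$. Each client is counted for at most two facilities, and hence $|R_0|\le108/\delta$.

Let $I$ be the set of isolated $o$ that share $\eta_1(o)$ with no other isolated facility. Put $R=F\setminus\eta_1(I)$ and $T=F^*\setminus I$. Each facility of $R\setminus R_0$ is the image of at least two members of $T$. Thus $2|R\setminus R_0|\le|T|=|R|$, which gives $|R|\le2|R_0|\le t$.

The swap $(R,T)$ is safe. By Fact~\ref{fact:isolated}, it does not hurt the costly clients of $I$. It lowers the potential of each costly client of $T$ by at least $2W_j-KO_j^p$. Since it is not improving, $\sum_{o\in T}W(o)=O(\theta W)$.

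Now sum over the single swaps of $\eta_1(o)$ for $o$, where $o\in I$. These are also safe. A costly client of $I$ gains at least $2W_j-KO_j^p$ in its own swap, and it loses nothing in the others. The remaining clients have total weight $O(\theta W)$, and each of them loses at most $54W_j$ in at most two swaps. Hence $\sum_{o\in I}W(o)=O(\theta W)$ as well. Together these bounds give $W=O(\theta W)$, which is false for small $\theta$.
\end{proof}

We may assume that $W>0$. The two lemmas give $t$ and $\theta$, depending only on $Y$ and $K$, for which~\eqref{eq:assume} fails. Therefore $\cost(F)\le W\le x^p\,\cost(F^*)/\theta$. The gap is thus at most $\theta^{-1/p}x=(2/\ln Y+o(1))\,p$, and taking $Y$ close to $3$ proves the final theorem.

\begin{theorem}\label{thm:pot-upper}
For every $\eps>0$ there are constants $\kappa<2$, $t$ and $p_0$ such that, for all $p\ge p_0$, the $t$-swap local search with potential $d_1^p+\min\{d_2^p,\kappa d_1^p\}$ has locality gap at most $(2/\ln3+\eps)\,p$. By Theorem~\ref{thm:pot-lower}(c), no potential of the two closest distances achieves a constant below $2/\ln3$.
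\end{theorem}

\end{document}
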